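\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,centering,textwidth=6in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CV}{\mathcal{V}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title[Jordan groups in families]{Jordan groups, birational automorphisms and families of varieties}
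\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is \emph{Jordan} if its finite subgroups have normal abelian subgroups of bounded index. Let $X$ be a variety in characteristic zero. Prokhorov and Shramov showed that $\Bir(X)$ is Jordan when $X$ is non-uniruled or has irregularity zero. Guld showed that for every $X$ the same holds with ``nilpotent of class at most two'' in place of ``abelian''. Their bounds depend on $X$, and Prokhorov and Shramov asked about uniformity in families.

We prove that these bounds are uniform in every algebraic family: they depend only on the dimension and the degree of $X$. Over number fields of bounded degree, all varieties of given dimension and degree have uniformly Jordan groups $\Bir(X)$. We also prove that in a smooth projective family the Jordan property passes from any one fiber to the very general fiber, although it is not an open condition.
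\end{abstract}

\maketitle

\section{Introduction}

We study how finite groups of birational automorphisms behave when the variety moves in a family. All fields have characteristic zero and all varieties are geometrically integral. The ground field is $\BC$ unless another one is named.

For a variety $X$ over a field $k$, we write $k(X)$ for its function field and $\Bir(X)$ for its group of birational automorphisms over $k$. The Albanese variety of a smooth projective model of $X$ is denoted by $\Alb(X)$, and $q(X)=\dim\Alb(X)$ is the irregularity. We say that $X$ has \emph{degree at most $d$} if, over an algebraic closure of $k$, it is birational to a subvariety of degree at most $d$ in some projective space. The members of an algebraic family (over a base of finite type) have bounded dimension and degree.

By the \emph{base} of $X$ we mean a smooth projective model $Y$ of the base of the maximal rationally connected fibration $X\dashrightarrow Y$. It is not uniruled \cite{GHS}, and $\Bir(X)$ acts on it birationally \cite[IV.5]{Ko}. We have $\Alb(X)=\Alb(Y)$.

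\subsection{Jordan groups}
The following terminology comes from \cite{Po,PS1}.

\begin{defn}
Let $\Gamma$ be a group.
\begin{itemize}
\item $\Gamma$ is \emph{Jordan} if there is an integer $J$ such that each finite subgroup of $\Gamma$ has a normal abelian subgroup of index at most $J$. The least such $J$ is denoted by $J(\Gamma)$.
\item $\Gamma$ is \emph{bounded} if the orders of its finite subgroups are bounded.
\item A family of groups is \emph{uniformly Jordan} (resp. \emph{uniformly bounded}) if one constant serves all its members.
\end{itemize}
\end{defn}

A subgroup of index $c$ contains a normal subgroup of index at most $c!$. So normality may be ignored in the proofs.

\subsection{Jordan properties of $\Bir(X)$ in families}
For a single variety $X$ the following is known. (We take into account Birkar's theorem on the boundedness of Fano varieties \cite{Bi}.)
\begin{itemize}
\item $\Bir(X)$ is Jordan if $X$ is non-uniruled or $q(X)=0$, and it is bounded if both conditions hold (Prokhorov and Shramov \cite{PS1}).
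\item $\Bir(X)$ is bounded if the ground field is finitely generated over $\BQ$ \cite{PS1}. This answered a question of Serre. For other non-closed fields see \cite{Ya}.
\item $\Bir(A\times\BP^r)$ is not Jordan if $A$ is a nonzero abelian variety and $r>0$ (Zarhin \cite{Za}). On the other hand, $\Bir(X)$ is Jordan if $X$ is a conic bundle without rational sections over a non-uniruled variety (Bandman and Zarhin \cite{BZ}).
\item For every $X$, finite subgroups of $\Bir(X)$ have subgroups of bounded index that are nilpotent of class at most two (Guld \cite{Gu}).
\end{itemize}

One of the questions in \cite[\S9]{PS1} asks for families of groups $\Bir(X)$ that are uniformly Jordan or uniformly bounded. Uniform results were known for special classes of varieties. These include rationally connected varieties \cite{PS2,Bi}, abelian varieties \cite{PS1}, non-split conic bundles over abelian varieties \cite{BZ}, and varieties of general type of bounded volume \cite{HMX}. The difficulty in general is that the groups $\Bir(X_s)$ do not form a family of finite type. They can jump along countably many subvarieties of the parameter space, and their elements of finite order can have arbitrarily large degree.

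We answer the question for all algebraic families, in the following form.

\begin{thm}\label{uniform}
For all $n$ and $d$ there is a constant $C=C(n,d)$ with the following property. Let $X$ be a variety of dimension $n$ and degree at most $d$ over a field of characteristic zero, and let $G\subset\Bir(X)$ be a finite subgroup.
\begin{enumerate}
\item $G$ has a normal subgroup of index at most $C$ that is nilpotent of class at most two.
\item If $X$ is non-uniruled or $q(X)=0$, then $G$ has a normal abelian subgroup of index at most $C$.
\item If $X$ is non-uniruled and $q(X)=0$, then $|G|\le C$.
\end{enumerate}
\end{thm}

The dependence on $d$ is necessary, since every finite group acts faithfully on some curve of positive genus. However, only the degree of the base matters. Let $\CV(n,d)$ be the class of complex varieties of dimension $n$ whose base has degree at most $d$. For a non-uniruled variety $Y$, let $B(Y)\subset\Bir(Y)$ be the identity component in the sense of Hanamura. It is an abelian variety (see Theorem \ref{hanamura}). Theorem \ref{uniform} is a consequence of the next statement.

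\begin{thm}\label{main}
For all $n$ and $d$ there is a constant $C$ with the following property. Let $X\in\CV(n,d)$ have base $Y$. Then every finite subgroup $G\subset\Bir(X)$ has a normal subgroup $H$ of index at most $C$, and $H$ has a central subgroup $I$, such that:
\begin{enumerate}
\item $H$ acts on $Y$ through $B(Y)$, and $H/I$ is abelian;
\item $I$ acts trivially on $Y$ and is generated by at most $\dim X-\dim Y$ elements;
\item $I$ has index at most $C$ in the kernel of the action of $H$ on $\Alb(X)$.
\end{enumerate}
\end{thm}

In dimension at most three, and for conic bundles over non-uniruled varieties, the members of a family that are Jordan at all are uniformly Jordan.

\begin{thm}\label{gap}
For all $n$ and $d$ there is a constant $C$ with the following property. Let $X$ be a complex variety of dimension $n$ and degree at most $d$, with base $Y$. Assume that $n\le3$ or $\dim X-\dim Y\le1$. Then either $\Bir(X)$ is not Jordan or $J(\Bir(X))\le C$.
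\end{thm}

Over number fields there are no exceptions, and we get a uniform version of the answer to Serre's question.

\begin{thm}\label{arith}
For all $n,d,e$ there is a constant $C$ with the following property. Let $k\subset\BC$ be a number field with $[k:\BQ]\le e$, and let $X$ be a variety over $k$ with $X_\BC\in\CV(n,d)$. Then $J(\Bir(X))\le C$, and every finite subgroup $G\subset\Bir(X)$ satisfies
$$|G|\le C\cdot|\Alb(X)(k)_{\mathrm{tors}}|.$$
In particular, such groups $\Bir(X)$ with $q(X)\le1$ are uniformly bounded.
\end{thm}

Our last result compares different fibers of one family.

\begin{thm}\label{special}
Let $\mathcal X\to S$ be a smooth projective morphism with connected fibers over a complex variety. Let $s\in S$ be very general and let $t\in S$ be arbitrary. Then, for every prime $p$, each finite $p$-subgroup of $\Bir(X_s)$ is isomorphic to a subgroup of $\Bir(X_t)$. If $\Bir(X_t)$ is Jordan (resp. bounded), then so is $\Bir(X_s)$.
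\end{thm}

Birational automorphisms of finite order were specialized to non-ruled fibers in \cite{CJS}, and equivariant birational types were specialized in \cite{KrT}. In Theorem \ref{special} the fiber $X_t$ may be ruled, and the group is not assumed to act on the family. Example \ref{dense} shows that ``very general'' cannot be replaced by ``general''.

Here is the plan of the paper. Section \ref{groups} contains three lemmas on finite groups. Section \ref{nonuni} treats non-uniruled varieties. In Section \ref{linear} we attach an invariant valuation to a finite group acting on a rationally connected fibration. The theorems above are proved in Section \ref{proofs}.

\section{Group Theory}\label{groups}

The first lemma is a form of an observation of Klyachko \cite[Lemma 2.8]{PS1}.

\begin{lem}\label{klyachko}
Let $Q$ be a finite group and $P$ a normal subgroup of order at most $c$. If $Q/P$ is abelian and generated by $r$ elements, then the center of $Q$ has index at most $c^{r+c}$.
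\end{lem}

\begin{proof}
Every conjugacy class lies in a coset of $P$, so every centralizer has index at most $c$. The center is the intersection of the centralizers of at most $r+c$ generators.
\end{proof}

\begin{lem}\label{jordan}
For every $M$ there is a constant $j(M)$ such that, for any field $K$ of characteristic zero, every finite subgroup of $\GL_M(K)$ has a characteristic abelian subgroup of index at most $j(M)$. This subgroup is generated by at most $M$ elements.
\end{lem}

\begin{proof}
Jordan's theorem gives an abelian subgroup of index at most some $J=J(M)$. The Chermak--Delgado theorem \cite[Theorem 1.41]{Is} then gives a characteristic abelian subgroup of index at most $J^2$. It is diagonalizable over $\bar K$, which bounds the number of generators.
\end{proof}

\begin{lem}\label{sylow}
Let $H$ be a finite nilpotent group. If every Sylow subgroup of $H$ has an abelian subgroup of index at most $J$, then $H$ has an abelian subgroup of index at most $J^J$. If every Sylow subgroup has order at most $J$, then $|H|\le J^J$.
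\end{lem}

\begin{proof}
The group $H$ is the product of its Sylow subgroups, and only primes $p\le J$ contribute to the index or to the order.
\end{proof}

\section{Non-uniruled varieties}\label{nonuni}

We need two known results. The first is due to Hanamura \cite[Theorems 2.1 and 2.2]{Ha}. In it, $\Bir(Y')$ is viewed as the open subscheme of the Hilbert scheme of $Y'\times Y'$ that parametrizes graphs.

\begin{thm}\label{hanamura}
A non-uniruled variety $Y$ has a smooth projective model $Y'$ such that $\Bir(Y')_{\mathrm{red}}$ is a group scheme with identity component $\Aut^0(Y')$. This component is an abelian variety of dimension at most $\dim Y$.
\end{thm}

We put $B(Y)=\Aut^0(Y')\subset\Bir(Y)$. It acts on $\Alb(Y)$ by translations. The kernel of this action is affine by the Nishi--Matsumura theorem \cite{Ma}, and hence finite.

The second result is a special case of the deformation invariance of log volumes \cite[Theorem 1.8]{HMX}.

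\begin{thm}\label{invariance}
Let $\mathcal Y\to S$ be a smooth projective morphism over a smooth variety. Let $\Delta$ be a $\BQ$-divisor on $\mathcal Y$ with coefficients in $[0,1)$ whose support has simple normal crossings over $S$. Then $\vol(K_{Y_s}+\Delta_s)$ does not depend on $s\in S$.
\end{thm}

\begin{lem}\label{families}
Fix $n$ and $d$.
\begin{enumerate}
\item There are finitely many smooth projective families $\mathcal Y\to S$ such that every $n$-dimensional variety of degree at most $d$ is birational to a fiber of one of them. Each family carries a relatively very ample divisor, and a morphism to an abelian scheme that induces the Albanese map on every fiber.
\item There is $d'$ such that every $n$-dimensional variety of degree at most $d$ lies in $\CV(n,d')$. Moreover, the maximal rationally connected fibrations of these varieties have smooth projective models $X\to Y$ lying in finitely many families.
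\end{enumerate}
\end{lem}

\begin{proof}
After a general projection, our varieties are hypersurfaces of degree at most $d$ in $\BP^{n+1}$. These are parametrized by a scheme of finite type. Take an irreducible closed subset of it. Over a finite extension of its function field, choose a smooth projective model of the generic hypersurface, with a very ample divisor, an Albanese map, and a morphism to its base. Spread these data out over a variety $S$ and shrink $S$.

A morphism to an abelian variety is an Albanese map exactly when it induces an isomorphism on $H_1(\,\cdot\,,\BZ)$ modulo torsion, and this condition is constant in smooth projective families. Uniruledness and rational connectedness are also constant in such families \cite[IV.1.10, IV.3.11]{Ko}. So the data keep their meaning on all fibers over $S$. We finish by Noetherian induction.
\end{proof}

In the next three lemmas $Y$ is a smooth projective non-uniruled variety of dimension $m\ge1$, and $L$ is a very ample divisor on it. The divisor $K_Y$ is pseudo-effective \cite{BDPP}. Call a prime divisor on $Y$ \emph{contractible} if some element of $\Bir(Y)$ contracts it.

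\begin{lem}\label{contractible}
There are finitely many contractible divisors. Their sum $E=E(Y)$ satisfies $E\cdot L^{m-1}\le K_Y\cdot L^{m-1}$. For all sufficiently small rational $\varepsilon>0$, every effective $\BQ$-divisor $D\sim_\BQ K_Y+\varepsilon L$ satisfies $D\ge\frac12E$.
\end{lem}

\begin{proof}
Let $g\in\Bir(Y)$ contract $\Gamma$. Choose a smooth projective $W$ with birational morphisms $\alpha,\beta:W\to Y$ such that $\beta=g\circ\alpha$. Write
$$K_W=\alpha^*K_Y+P=\beta^*K_Y+Q,\qquad \beta^*\beta_*\alpha^*L=\alpha^*L+R.$$
Here $P\ge0$ is $\alpha$-exceptional, and $Q$ and $R$ are $\beta$-exceptional. The strict transform $\Gamma'$ of $\Gamma$ is $\beta$-exceptional, so $\mult_{\Gamma'}Q\ge1$.

Let $D\sim_\BQ K_Y+\varepsilon L$ be effective and put $D'=\beta_*(\alpha^*D+P)\ge0$. The divisors $\alpha^*D+P$ and $\beta^*D'+Q-\varepsilon R$ are $\BQ$-linearly equivalent and have the same image under $\beta_*$. Hence they are equal, and
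$$\mult_\Gamma D\ge1-c_\Gamma\varepsilon,\qquad\text{where } c_\Gamma=\mult_{\Gamma'}R.$$
Such a $D$ exists for each rational $\varepsilon>0$, because $K_Y+\varepsilon L$ is big. So for any finite set of contractible divisors,
$$\sum_\Gamma(1-c_\Gamma\varepsilon)\,\Gamma\cdot L^{m-1}\le(K_Y+\varepsilon L)\cdot L^{m-1}.$$
Letting $\varepsilon\to0$ proves the first two assertions. The third holds as soon as $c_\Gamma\varepsilon\le\frac12$ for all $\Gamma$.
\end{proof}

The numbers $c_\Gamma$ depend on birational maps of unknown degree, so this proof gives no uniform choice of $\varepsilon$. The next lemma gets around the problem.

\begin{lem}\label{volume}
Let $(Y,L)$ run through the non-uniruled fibers of a smooth projective family with a relatively very ample divisor. There is a constant $V$ such that
$$\vol(L+tE(Y))\le V\qquad\text{for all these $Y$ and all } t\ge0.$$
\end{lem}

\begin{proof}
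We use the concavity of $\vol^{1/m}$ on the big cone \cite[Theorem 11.4.9]{La} in the following form.
\begin{itemize}
\item[$(*)$] If $D$ is big, $F$ is effective and $\vol(D+\frac12F)=\vol(D)$, then $\vol(D+tF)=\vol(D)$ for all $t\ge0$.
\end{itemize}
Indeed, a concave nondecreasing function on $[0,\infty)$ that takes the same value at $0$ and at $\frac12$ is constant.

By Lemma \ref{contractible} the divisors $E(Y)$ have bounded degree. So the triples $(Y,L,E(Y))$ occur among the fibers of a family of finite type. We do not claim that they form a constructible subset of its base. Stratify the base and resolve the generic fibers. We obtain finitely many smooth varieties $S$, and over each of them a family of birational morphisms $\mu:\tilde Y\to Y$ with $\tilde Y$ smooth and projective. We may arrange that $\tilde E=(\mu^*E)_{\mathrm{red}}$ and a general $\tilde L\in\mu^*|L|$ together have simple normal crossings over $S$. It suffices to treat one such $S$.

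Choose \emph{one} fiber over $S$ for which $Y$ is non-uniruled and $E=E(Y)$; if there is none, there is nothing to prove. Choose $\varepsilon<1$ for this fiber as in Lemma \ref{contractible}, and put $D=K_{\tilde Y}+\varepsilon\tilde L$. Every effective $\BQ$-divisor that is $\BQ$-linearly equivalent to $D$ has the form $\mu^*D_0+K_{\tilde Y/Y}$ with $0\le D_0\sim_\BQ K_Y+\varepsilon L$. It is therefore at least $\frac12\tilde E$. Thus $\vol(D-\frac12\tilde E)=\vol(D)$, and $(*)$ gives
$$\vol(K_{\tilde Y}+\varepsilon\tilde L+\tfrac12\tilde E)=\vol(K_{\tilde Y}+\varepsilon\tilde L)=:v>0.$$
By Theorem \ref{invariance}, both volumes equal $v$ on \emph{every} fiber over $S$. By $(*)$ again, $\vol(K_{\tilde Y}+\varepsilon\tilde L+t\tilde E)=v$ on every fiber and for all $t\ge0$.

On a non-uniruled fiber $K_{\tilde Y}$ is pseudo-effective, so $\vol(\varepsilon\tilde L+t\tilde E)\le v$ for all $t\ge0$. Since $\mu^*E$ is at most a multiple of $\tilde E$, we get $\vol(L+tE)\le v/\varepsilon^m$.
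\end{proof}

Let $\Lambda(Y)$ be the quotient of $\NS(Y)$ by the classes of the contractible divisors, taken modulo torsion. It is a lattice of rank at most $b_2(Y)$. It plays the role that the divisor classes of a quasi-minimal model play in \cite{PS1}.

\begin{lem}\label{graph}
The group $\Bir(Y)$ acts on $\Lambda(Y)$ by pull-back. Suppose that $\vol(L+tE(Y))\le V$ for all $t\ge0$, and that $g\in\Bir(Y)$ acts trivially on $\Lambda(Y)$. Then the graph of $g$ has degree at most $2^mV$ with respect to $\mathrm{pr}_1^*L+\mathrm{pr}_2^*L$.
\end{lem}

\begin{proof}
The group $\Bir(Y)$ permutes the non-contractible prime divisors. Take $\alpha,\beta$ as in the proof of Lemma \ref{contractible}. The map $g^*=\alpha_*\beta^*$ preserves algebraic equivalence, and it preserves the group of divisors supported on $E(Y)$. Modulo that group it is given by the permutation just described. This yields the action.

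If $g$ acts trivially, then $g^*L-L$ is numerically equivalent to a $\BQ$-divisor supported on $E(Y)$. Push-forward does not decrease volumes. So for large $t$,
$$(\alpha^*L+\beta^*L)^m\le\vol(L+g^*L)\le\vol(2L+tE(Y))\le2^mV.$$
The left-hand side is the degree of the graph.
\end{proof}

\begin{prop}\label{base}
For all $m$ and $d$ there is a constant $C_1$ such that, for every non-uniruled variety $Y$ of dimension $m$ and degree at most $d$:
\begin{enumerate}
\item $[G:G\cap B(Y)]\le C_1$ for every finite subgroup $G\subset\Bir(Y)$;
\item the kernel of $B(Y)\to\Alb(Y)$ has order at most $C_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $m\ge1$ and that $Y=Y_s$ is a fiber of one family $\mathcal Y\to S$ from Lemma \ref{families}(1). Take $V$ from Lemma \ref{volume}. Integral subvarieties of bounded degree have finitely many Hilbert polynomials. So the graphs of degree at most $2^mV$ of birational automorphisms of the fibers form a constructible subset $\Sigma$ of a finite type part of the relative Hilbert scheme. Hence there is a number $c$ such that each fiber $\Sigma_s$ is a union of at most $c$ irreducible locally closed subsets.

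We claim that each of these subsets lies in a single coset of $B(Y)$. Let $T$ be a resolution of the subset, and let $g_t$, $t\in T$, be the corresponding maps. The universal graph is proper and birational over $T\times Y$, and it is finite over the generic point of each $\{t\}\times Y$. By Zariski's main theorem, it defines a rational map $T\times Y\dashrightarrow Y$ that is regular at these points and restricts to $g_t$.

Now pass to the model $Y'$ of Theorem \ref{hanamura}. Over a dense open subset $T_0\subset T$ the graphs in $Y'\times Y'$ form a flat family. So there are $g_0\in\Bir(Y)$ and a morphism $b:T_0\to B(Y)$ with $g_t=g_0\circ b(t)$ for $t\in T_0$. Since $T$ is smooth and $B(Y)$ is an abelian variety, $b$ extends to $T$. The rational maps $(t,y)\mapsto g_t(y)$ and $(t,y)\mapsto g_0(b(t)y)$ coincide, and both are regular at the generic point of each $\{t\}\times Y$. Hence $g_t=g_0\circ b(t)$ for all $t\in T$, as claimed.

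Let $G\subset\Bir(Y)$ be finite, and let $G_0$ be the kernel of its action on $\Lambda(Y)$. The rank of $\Lambda(Y)$ is bounded, so $[G:G_0]$ is bounded by Minkowski's theorem on finite groups of integer matrices. By Lemma \ref{graph} we have $G_0\subset\Sigma_s$. Thus $[G_0:G_0\cap B(Y)]\le c$, which proves (1).

Let $a$ be the Albanese map. The condition $a\circ g=a$ defines a constructible subset $\Sigma'\subset\Sigma$. For non-uniruled $Y_s$ the fiber $\Sigma'_s$ is finite, because it meets at most $c$ cosets of $B(Y_s)$, each in a finite set. The finite fibers of a constructible set have bounded cardinality. Finally, $B(Y)$ is divisible and $\GL(\Lambda(Y))$ is residually finite, so $B(Y)$ acts trivially on $\Lambda(Y)$. By Lemma \ref{graph}, the kernel of $B(Y)\to\Alb(Y)$ lies in $\Sigma'_s$. This proves (2).
\end{proof}

\section{Linear algebra and valuations}\label{linear}

In this section we prove a version of Guld's centrality argument \cite{Gu}, with constants that depend only on the relative dimension. The main tool is that a finite abelian linear group is diagonalizable over any field containing all roots of unity. This fact was applied to generic fibers in \cite{BZ}, and later in \cite{Gu,SV}.

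For a vector space $V$ we write $\BP(V)=\Proj\Sym V$. Groups acting on a field that contains $\BC$ are assumed to act trivially on $\BC$.

\begin{lem}\label{torus}
For every $M$ there is a constant $c_1$ with the following property. Let a finite group $G$ act on a field $\kappa\supset\BC$ with kernel $I$, and let it act semilinearly on a $\kappa$-vector space $V$ of dimension at most $M$. Let $Z\subset\BP(V)$ be a $G$-stable integral closed subscheme of degree at most $M$. Then there are subgroups $G_1\subset G$ and $I_1\subset I$ of index at most $c_1$, and a split torus $D\subset\GL(V)$, such that:
\begin{enumerate}
\item $D$ contains the scalars and preserves $Z$;
\item $I_1$ acts on $V$ through $D(\kappa)$;
\item $G_1$ preserves every weight space of $D$ in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $I$ acts linearly on $V$. By Lemma \ref{jordan}, its image has a characteristic abelian subgroup $A$ of index at most $j(M)$. Since $\kappa$ contains all roots of unity, $V$ is the direct sum of at most $M$ eigenspaces $V_\chi$ of $A$. The group $G$ normalizes $A$, so it permutes these eigenspaces. Let $G_1$ be the subgroup preserving each of them.

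Let $\mathbb T=\prod_\chi\mathbb G_m$ act by scalars on each $V_\chi$, and let $D'\subset\mathbb T$ be the stabilizer of $Z$. Then $A\subset D'(\kappa)$. The group $D'$ is the stabilizer of the line spanned by the Chow form of $Z$. So it is the intersection of the kernels of the characters $\lambda-\lambda'$, where $\lambda$ and $\lambda'$ run through the $\mathbb T$-weights occurring in that form. These weights belong to a finite set that depends only on $M$. Hence the number of components of $D'$ is bounded in terms of $M$. Let $D$ be the identity component of $D'$, and let $I_1$ be the preimage of $A\cap D(\kappa)$ in $I$.
\end{proof}

A valuation is \emph{$G$-invariant} if $G$ preserves its ring. A finite group $G$ then acts trivially on the value group, since it preserves the order. The \emph{inertia group} is the kernel of the action of $G$ on the residue field. All valuations below are trivial on $\BC$.

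\begin{lem}\label{central}
Let a finite group $G$ act faithfully on a field $K\supset\BC$, and let $v$ be a $G$-invariant valuation of rational rank at most $r$. Then the inertia group $I$ is central in $G$ and is generated by at most $r$ elements.
\end{lem}

\begin{proof}
For $g\in I$ and $f\in K^*$, let $\theta(g,f)$ be the residue of the unit $g(f)/f$. It is multiplicative in both variables and depends on $f$ only through $v(f)$. In particular, it is a root of unity. If $g\ne1$, then $g$ has an eigenvector $f\in K^*$ with eigenvalue different from $1$, and $\theta(g,f)\ne1$. So $\theta$ embeds $I$ into the character group of the value group.

For $h\in G$ we have
$$\theta(hgh^{-1},f)=h\bigl(\theta(g,h^{-1}f)\bigr)=\theta(g,f),$$
because $h$ fixes roots of unity and preserves values. Hence $hgh^{-1}=g$. Finally, the dual of $I$ is a finite quotient of the value group, which is torsion-free of rank at most $r$. Such a quotient is generated by at most $r$ elements.
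\end{proof}

\begin{lem}\label{extend}
For every $M$ there is a constant $c_2$ with the following property. Let a finite group $G$ act on a field $K\supset\BC$, and semilinearly on a $K$-vector space $V$ of dimension at most $M$. Let $F\subset\BP(V)$ be a $G$-stable subvariety of degree at most $M$. Let $v$ be a $G$-invariant valuation of $K$ with inertia group $I$. Then $v$ extends to a valuation of $K(F)$ whose stabilizer $G'\subset G$ and inertia group $I'$ satisfy $[G:G']\le c_2$ and $[I:I']\le c_2$.
\end{lem}

\begin{proof}
Let $O$ be the ring of $v$, let $\kappa$ be its residue field, and put $f=\dim F$. Choose a $G$-stable finitely generated $O$-submodule $V_O$ that spans $V$. Finitely generated torsion-free $O$-modules are free. This applies to $V_O$ and to the image of each $\Sym^jV_O$ in the homogeneous coordinate ring of $F$. So the closure $\mathcal F\subset\BP(V_O)$ of $F$ has a special fiber $\bar F$ with the same Hilbert polynomial as $F$.

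\emph{Step 1.} Let $\mathcal W$ be the set of extensions of $v$ to $K(F)$ whose center on $\mathcal F$ is the generic point of an $f$-dimensional component of $\bar F$. This set is $G$-stable.

Choose $x_0,\dots,x_f\in V_O$ with no common zero on $\bar F$. By properness they have no common zero on $\mathcal F$. They define a morphism $\mathcal F\to\BP^f_O$ with finite fibers, whose generic degree is $\deg F\le M$. A valuation lies in $\mathcal W$ exactly when its center on $\BP^f_O$ is the generic point of $\BP^f_\kappa$. In other words, $\mathcal W$ is the set of extensions of the Gauss valuation of $K(\BP^f)$. So $1\le|\mathcal W|\le M$, and the residue degrees over $\kappa(\BP^f)$ are at most $M$.

Fix $w\in\mathcal W$ and replace $G$ by its stabilizer. Let $Z\subset\bar F$ be the closure of the center of $w$. It has degree at most $M$, and the residue field $\kappa(w)$ has degree at most $M$ over $\kappa(Z)$.

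\emph{Step 2.} Apply Lemma \ref{torus} to $Z\subset\BP(V_O\otimes\kappa)$, and let $G_1$, $I_1$, $D$ be the resulting groups. The homogeneous coordinate ring of $Z$ is a domain graded by the character lattice of $D$. The group $G_1$ preserves this grading.

Choose a total order on the lattice, and assign to each nonzero element of the ring the least weight occurring in it. This defines a $G_1$-invariant valuation $u$ of $\kappa(Z)$ that is trivial on $\kappa$. Its residue field is generated by ratios of homogeneous elements of equal weight. So $I_1\cap G_1$ acts trivially on this residue field.

\emph{Step 3.} The valuation $u$ has at most $M$ extensions to $\kappa(w)$, each of residue degree at most $M$. Fix one of them, $u'$, and let $G_2\subset G_1$ be its stabilizer. Then $[G_1:G_2]\le M$, and $I_1\cap G_2$ acts on the residue field of $u'$ through a group of order at most $M$. The composite of $w$ and $u'$ is the required valuation.
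\end{proof}

The next lemma collects what we need from the minimal model program, which is used here as in \cite{PS2}.

\begin{lem}\label{tower}
For every $r$ there is a constant $M$ with the following property. Let $k$ be a field of characteristic zero. Let $X\dashrightarrow Y$ be a dominant map of varieties over $k$ whose geometric generic fiber is rationally connected of dimension $r$. Let $G\subset\Bir(X)$ be a finite group preserving $k(Y)$. Then there are $G$-stable fields
$$k(Y)=K_0\subset K_1\subset\dots\subset K_l=k(X),\qquad l\le r,$$
with $K_i=K_{i-1}(F_i)$. Here $F_i\subset\BP(V_i)$ is a terminal Fano variety over $K_{i-1}$ of positive dimension and degree at most $M$, and $\dim V_i\le M$. The action of $G$ on $K_i$ comes from a semilinear action on $V_i$ that preserves $F_i$.
\end{lem}

\begin{proof}
Let $r>0$. Choose smooth projective models on which $G$ acts regularly and $X\to Y$ is a morphism. The divisor $K_X$ is not pseudo-effective over $Y$. So a $G$-equivariant minimal model program over $Y$ ends with a $G$-Mori fiber space $X'\to Z$; see \cite{BCHM,Pr}. Its generic fiber $F$ is a terminal Fano variety.

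Terminal Fano varieties of dimension at most $r$ form a bounded family \cite{Bi}. Hence there is an integer $j=j_r$ such that $-jK_F$ is very ample, with degree and dimension of the space of sections bounded in terms of $r$. The group $G$ acts semilinearly on $H^0(F,-jK_F)$. This gives the top step of the tower. The geometric generic fiber of $Z\to Y$ is rationally connected of dimension less than $r$, and we continue by induction.
\end{proof}

\begin{prop}\label{fiber}
For every $r$ there is a constant $C_2$ with the following property. In the situation of Lemma \ref{tower}, assume that $k=\BC$, and let $N$ be the kernel of $G\to\Bir(Y)$. Then there are subgroups $G'\subset G$ and $I\subset N\cap G'$ such that $[G:G']\le C_2$ and $[N:I]\le C_2$. The group $I$ is central in $G'$ and is generated by at most $r$ elements.
\end{prop}

\begin{proof}
The trivial valuation of $K_0$ has inertia group $N$. Apply Lemma \ref{extend} at each step of the tower. We get a valuation of $\BC(X)$ whose stabilizer $G'$ and inertia group $I$ have bounded index in $G$ and in $N$ respectively. This valuation is trivial on $\BC(Y)$, so its rational rank is at most $r$. Now apply Lemma \ref{central}.
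\end{proof}

\section{Jordan properties of $\Bir$ in families}\label{proofs}

In each proof below, ``bounded'' refers to a bound that depends only on the numerical data in the statement.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{base}(1), a subgroup of bounded index in $G$ acts on $Y$ through $B(Y)$. Apply Proposition \ref{fiber} to this subgroup, and let $N$, $G'$, $I$ be the resulting groups. The group $G'/I$ has the normal subgroup $(N\cap G')/I$ of bounded order. The quotient by it embeds in $B(Y)$, so it is abelian and generated by at most $2n$ elements. By Lemma \ref{klyachko}, the center of $G'/I$ has bounded index. Let $H$ be its preimage in $G'$.

Then (1) and (2) hold. Property (3) follows from Proposition \ref{base}(2) and the bound on $[N:I]$. Finally, replace $H$ by the intersection of its conjugates in $G$, and $I$ by its intersection with the new $H$. This preserves (1)--(3).
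\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
The variety $X$, the group $G$ and a model of degree at most $d$ are defined over a finitely generated field, which embeds in $\BC$. Uniruledness and irregularity do not change under field extensions. So we may work over $\BC$, and Theorem \ref{main} applies by Lemma \ref{families}(2).

Since $I$ is central in $H$ and $H/I$ is abelian, $H$ is nilpotent of class at most two. If $X$ is non-uniruled, then $\dim X=\dim Y$, so $I$ is trivial and $H$ is abelian. If $q(X)=0$, then the abelian group $I$ has bounded index in $H$. If both conditions hold, then $H$ has bounded order.
\end{proof}

\begin{rem}\label{twocases}
Let $X\in\CV(n,d)$, let $G\subset\Bir(X)$ be finite, and let $N$ be the kernel of $G\to\Bir(Y)$. Then $G$ has an abelian subgroup of bounded index in each of the following cases.
\begin{enumerate}
\item[(a)] $B(Y)=0$. Here $H$ acts trivially on $Y$, so $I$ has bounded index by Theorem \ref{main}(3).
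\item[(b)] $|N|$ is bounded. Here we apply Lemma \ref{klyachko} to $H$ and $H\cap N$.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{gap}]
By Remark \ref{twocases} we may assume that $B=B(Y)\ne0$ and $\dim X>\dim Y$. It then suffices to show that either $\Bir(X)$ is not Jordan or $|N|$ is bounded. Put $K=\BC(Y)$. We use the following result \cite[\S4]{BZ}: over a field of characteristic zero containing all roots of unity, a finite group of automorphisms of a conic without rational points has order at most $4$.

\emph{Case 1: $\dim X-\dim Y=1$.} If the generic fiber has no $K$-point, then $|N|\le4$. Otherwise $X$ is birational to $Y\times\BP^1$, and we use Zarhin's construction \cite{Za}. We may assume that $B$ acts regularly on $Y$. Let $a:Y\to\Alb(Y)$ be the Albanese map, and let $\mathcal L$ be an ample line bundle on $\Alb(Y)$. Its pull-back $\mathcal M$ to $B$ is ample.

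Let $p$ be a prime not dividing the degree of $\mathcal M$. Translations by $B[p]$ preserve the isomorphism class of $\mathcal L^p$. So a central extension of $B[p]$ by $\BC^*$ acts faithfully on the total space of $a^*\mathcal L^p$, which is birational to $X$. Its commutator pairing is the Weil pairing of $\mathcal M$ on $B[p]$, which is nondegenerate. Lifts of finite order of the elements of $B[p]$ generate a finite group in which every abelian subgroup has index at least $p$. Thus $\Bir(X)$ is not Jordan.

\emph{Case 2: $n=3$ and $Y$ is an elliptic curve.} This is the only remaining case. By Lemma \ref{families}(2), the generic fiber has a smooth projective model $F$ whose canonical self-intersection $K_F^2$ is bounded below. If $F$ is $K$-rational, then $X$ is birational to $Y\times\BP^2$ and $\Bir(X)$ is not Jordan \cite{Za}. So assume that $F$ is not $K$-rational, and apply Lemma \ref{tower} to $N$. Recall that every conic over $K$ has a point, by Tsen's theorem.

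Suppose that $l=1$, and apply Lemma \ref{torus} to $F_1$. If the split torus $D$ acted nontrivially on $F_1$, then $F$ would be birational to the product of $\BP^1$ and a conic, and hence rational. So $D$ acts trivially on $F_1$, and $|N|\le c_1$.

Suppose that $l=2$. Then $F_1\cong\BP^1_K$, and $F_2$ is a conic without points. Let $F'\to\BP^1_K$ be a relatively minimal conic bundle with generic fiber $F_2$, and let $\nu=8-K_{F'}^2$ be the number of its singular geometric fibers. We use two theorems of Iskovskikh \cite{Isk}:
\begin{itemize}
\item a geometrically rational surface with a rational point and canonical self-intersection at least $5$ is rational;
\item if $K_{F'}^2\le0$, then every minimal surface birational to $F'$ has the same canonical self-intersection as $F'$.
\end{itemize}
The surface $F'$ has a $K$-point, so the first theorem gives $\nu\ge4$. The second gives $\nu\le\max(7,\,8-K_F^2)$.

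The singular fibers lie over the ramification points of the Brauer class of $F_2$. So the image of $N$ in $\PGL_2(K)$ preserves a set of $\nu$ geometric points, and has order at most $\nu^3$. The kernel acts faithfully on $F_2$ and has order at most $4$. Thus $|N|\le4\nu^3$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
The fibration $X\dashrightarrow Y$ is defined over $k$. Let $G\subset\Bir(X)$ be finite. Apply Lemma \ref{tower} over $k$, and let $N_i$ be the kernel of the action of $G$ on $K_i$. The group $N_{i-1}$ acts linearly on $V_i$, and the kernel of this action lies in $N_i$.

The field $k$ is algebraically closed in $K_{i-1}$. So the characteristic polynomial of any element of $N_{i-1}$ on $V_i$ has coefficients in $k$. Its roots are roots of unity of degree at most $eM$ over $\BQ$. Hence the image of $N_{i-1}$ in $\GL(V_i)$ has bounded exponent, and by Lemma \ref{jordan} it has bounded order. It follows that $N=N_0$ has bounded order. Remark \ref{twocases}(b) now bounds $J(\Bir(X))$.

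By Proposition \ref{base}, a subgroup of bounded index in $G/N$ acts on the Albanese torsor of $Y$ by translations, with kernel of bounded order. These translations are defined over $k$, so they belong to $\Alb(X)(k)_{\mathrm{tors}}$. This proves the inequality. The last assertion follows from Merel's theorem \cite{Me}, which bounds the torsion of elliptic curves over $k$ in terms of $[k:\BQ]$.
\end{proof}

\begin{rem}
The irregularity is bounded on $\CV(n,d)$. So the uniform torsion conjecture for abelian varieties implies that, for given $n,d,e$, all the groups in Theorem \ref{arith} are uniformly bounded. The converse also holds. Indeed, by Zarhin's trick $(A\times A^\vee)^4$ is principally polarized, so its degree is bounded in terms of $\dim A$, and $A(k)_{\mathrm{tors}}$ acts on it faithfully.
\end{rem}

For Theorem \ref{special} we need the specialization of birational types due to Kontsevich and Tschinkel \cite{KT}, which builds on \cite{NS}. We use the version that keeps track of multiplicities \cite[\S5]{KT}.

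Let $\Delta$ be a smooth curve with a local parameter $\tau$ at a point $o$. Let $\mathcal X'\to\Delta$ be a projective morphism of relative dimension $n$ from a smooth variety. Assume that the fiber $\sum m_jD_j$ over $o$ has simple normal crossings. Let $J$ be a nonempty set of indices, and let $W$ be a component of $\bigcap_{j\in J}D_j\setminus\bigcup_{j\notin J}D_j$. The leading term of $\tau$ is a function $\tau_W$ on the normal bundle of $W$, homogeneous of degree $\sum_{j\in J}m_j$. Put $M_W=\{\tau_W=1\}$; it has pure dimension $n$. The result we need says that the element
\begin{equation}\label{burnside}
\sum_{J,W}(-1)^{|J|-1}[M_W]
\end{equation}
of the free abelian group on birational types of $n$-dimensional varieties depends only on the birational type of the generic fiber. Here $[M_W]$ is the sum of the classes of the components of $M_W$.

\begin{proof}[Proof of Theorem \ref{special}]
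The family descends to a variety $S_0$ over a countable algebraically closed subfield $k_0\subset\BC$. We take any $s$ lying over the generic point of $S_0$. Let $G\subset\Bir(X_s)$ be a finite $p$-group. We may assume that $s\ne t$. Choose an irreducible curve in $S$ through $s$ and $t$. Its generic point also lies over the generic point of $S_0$.

The group $G$ is defined over a finitely generated extension of $k_0(S_0)$. This extension embeds over $k_0(S_0)$ in the algebraic closure of the function field of the curve. So after a base change we obtain a smooth projective family over a smooth curve $\Delta$, with fiber $X_t$ at a point $o$, such that $G$ acts faithfully and birationally on the generic fiber.

Choose a model $\mathcal X'\to\Delta$ as above on which $G$ acts regularly over $\Delta$. Computing \eqref{burnside} on the smooth model shows that it equals $[X_t]$. On $\mathcal X'$, consider those components of the varieties $M_W$ that are birational to $X_t$. Their number, counted with the signs in \eqref{burnside}, is $1$. The group $G$ permutes them and preserves the signs. Since $G$ is a $p$-group, it fixes one of them, say $M\subset M_W$.

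Suppose that $g\in G$ acts trivially on $M$. It commutes with scalar multiplication on the normal bundle of $W$, and $\BC^*\cdot M$ is dense in that bundle. So $g$ fixes $W$ pointwise and acts trivially on its normal bundle. Since $g$ has finite order, $g=1$. Thus $G$ embeds in $\Bir(M)\cong\Bir(X_t)$.

By Theorem \ref{uniform}(1), every finite subgroup of $\Bir(X_s)$ has a nilpotent subgroup of bounded index. Each Sylow subgroup of the latter embeds in $\Bir(X_t)$. The last assertion of the theorem now follows from Lemma \ref{sylow}.
\end{proof}

\begin{ex}\label{dense}
Let $E=\BC/(\BZ+\BZ\tau)$ and $E'=\BC/(\BZ+\BZ\tau')$, and put $A=E\times E'$. Identify $H^1(E,\BZ/2)\otimes H^1(E',\BZ/2)$ with the space of linear maps $H_1(E,\BZ/2)\to H_1(E',\BZ/2)$. Let $a\otimes b$ be the map given by $1\mapsto0$ and $\tau\mapsto1$. The classes $a$ and $b$ define a homomorphism $\pi_1(A)\to(\BZ/2)^2\subset\PGL_2(\BC)$, and hence a smooth conic bundle $X\to A$. Fix $E$ and let $E'$ vary with a level $4$ structure. The threefolds $X$ then form a smooth projective family over a modular curve.

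The Brauer class of $X\to A$ is the image of $a\cup b$. So $X\to A$ has a rational section exactly when $a\cup b$ lies in $\NS(A)/2$. This means that $a\otimes b$ is induced by a homomorphism $E\to E'$.

If $E'$ is not isogenous to $E$, there is no such homomorphism, and $\Bir(X)$ is Jordan by \cite{BZ}. Now let $\tau'=(c\tau-v)/u$, where $c$ and $u$ are positive even integers and $v$ is odd. Multiplication by $c$ induces $a\otimes b$. So $X$ is birational to $A\times\BP^1$, and $\Bir(X)$ is not Jordan by \cite{Za}. Such values of $\tau'$ are dense in the upper half-plane. Thus the Jordan fibers and the non-Jordan fibers are both dense in this family.
\end{ex}

\begin{rem}
Our constants are not explicit. We also do not know whether the dichotomy of Theorem \ref{gap} holds in the remaining case, where $n\ge4$, $\dim X-\dim Y\ge2$ and $B(Y)\ne0$. The other four theorems have no such restriction.
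\end{rem}

\end{document}
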